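\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized torsion elements and left-orderability]{Generalized torsion elements and left-orderability of $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57M05; Secondary 57K10, 57K32, 06F15, 20F06, 20F60}


\begin{abstract}
We construct infinitely many closed hyperbolic $3$--manifolds whose fundamental groups have no generalized torsion element and yet are not left-orderable.
They are double branched covers of alternating links, and so are $L$--spaces.
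The proof rests on a Cohen--Lyndon type property of certain surface subgroups.
We also give infinitely many knots in the $3$--sphere whose groups have no generalized torsion element and are not bi-orderable.
Thus a conjecture of Motegi and Teragaito fails for knot groups.
\end{abstract}

\maketitle

\section{Introduction}

A group is \textit{left-orderable\/} if it has a strict total ordering preserved by all left multiplications, and \textit{bi-orderable\/} if it has one preserved by right multiplications as well.
An element $g\ne1$ is a \textit{generalized torsion element\/} if the identity is a non-empty product of conjugates of $g$.
In a bi-ordered group all conjugates of $g$ have the same sign, so there is no such element.
Motegi and Teragaito \cite{MT} proposed that this is the only obstruction among $3$--manifold groups.

\begin{conjecture}[\cite{MT}]\label{conj:bo}
A $3$--manifold group without generalized torsion elements is bi-orderable.
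\end{conjecture}

They proved this for Seifert fibered and Sol manifolds.
They also tested it on two families of closed hyperbolic manifolds whose groups were known not to be left-orderable, one being the cyclic branched covers of the figure-eight knot, and found generalized torsion elements in both.
Further examples were found among Dehn fillings \cite{IMT2} and once-punctured torus bundles \cite{Se}.
For knot groups the statement had been suggested in \cite{Te}. It holds for torus knots \cite{NR} and twist knots \cite{CDN,Te}.

Cai and Clay \cite{CC} disproved Conjecture~\ref{conj:bo} by gluing two figure-eight knot exteriors.
They also built an amalgam of free groups which has no generalized torsion element and is not left-orderable, answering Problem~16.48 of the Kourovka Notebook.
Their work does not decide whether the latter phenomenon occurs in dimension three.
If it did not, then the $L$--space conjecture \cite{BGW} would predict a generalized torsion element in the group of every hyperbolic $L$--space.
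Our main result is that even this much weaker form of Conjecture~\ref{conj:bo} is false.

\begin{theorem}\label{thm:main}
There are infinitely many closed hyperbolic $3$--manifolds $M$ such that $\pi_1(M)$ has no generalized torsion element and is not left-orderable.
They can be chosen to be double branched covers of non-split alternating links, and hence $L$--spaces.
\end{theorem}

We also settle the case of knot groups.

\begin{theorem}\label{thm:knot}
Let $J$ be the connected sum of $n\ge2$ figure-eight knots, and let $K$ be a twisted Whitehead double of $J$ with Alexander polynomial $t^2-t+1$.
Then the knot group of $K$ has no generalized torsion element and is not bi-orderable.
\end{theorem}

The manifolds in Theorem~\ref{thm:main} are built from quadrangulations of the sphere, with one solid torus for each face.
Cutting the sphere along a subgraph splits the group as an amalgam.
The main step, Theorem~\ref{thm:tame}, shows that under a condition on paths of length at most four, the conjugates of the edge group behave like the factors of a free product.
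This allows us to pass the absence of generalized torsion from the pieces to the amalgam without matching any orderings.
We then construct a sphere which can be cut repeatedly in this way until all the pieces have bi-orderable groups.

Section~\ref{sec:pre} collects facts on amalgams.
Section~\ref{sec:quad} introduces the manifolds, and Section~\ref{sec:adm} proves Theorem~\ref{thm:tame}.
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:hyp}.
Section~\ref{sec:knot}, which depends only on Section~\ref{sec:pre}, proves Theorem~\ref{thm:knot}.

\section{Preliminaries}\label{sec:pre}

We write $g^a=a^{-1}ga$.
A \textit{normal subsemigroup\/} of a group is a subset, possibly empty, closed under products and conjugation.
Thus $g\ne 1$ is a generalized torsion element exactly when every normal subsemigroup containing $g$ contains $1$.

Let $C$ be a subgroup of $A$.
Following \cite{CH}, $C$ is \textit{relatively torsion-free\/} in $A$ if
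\[
ac_1ac_2\cdots ac_k\ne1\quad\text{for all } a\in A-C,\ k\ge1,\ c_1,\dots,c_k\in C.
\]
A subset of $C$ \textit{extends\/} to $A$ if it equals $S\cap C$ for some normal subsemigroup $S$ of $A$.
The next criterion is due to Cai and Clay. We recall how it is obtained.

\begin{proposition}[\cite{CC}]\label{prop:CC}
Let $G=A*_CB$, where $C$ is relatively torsion-free in $A$ and in $B$.
Suppose that each non-trivial element of $A\cup B$ lies in $S_A\cup S_B$ for some normal subsemigroups $S_A\subset A-\{1\}$ and $S_B\subset B-\{1\}$ with $S_A\cap C=S_B\cap C$.
Then $G$ has no generalized torsion element.
\end{proposition}

\begin{proof}
An element which is not conjugate into $A$ or $B$ has stable commutator length at least $1/2$ by \cite{CH}, whereas that of a generalized torsion element is less than $1/2$ by \cite{IMT1}.
For the remaining elements, \cite[Theorem~4.1]{CC} says that the normal subsemigroup of $G$ generated by $S_A\cup S_B$ meets $A$ in $S_A$. In particular it does not contain $1$.
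\end{proof}

We call $C$ \textit{tame\/} in $A$ if it is relatively torsion-free in $A$ and every normal subsemigroup of $C$ extends to $A$.

\begin{corollary}\label{cor:tame}
If $C$ is tame in $A$ and in $B$, and neither $A$ nor $B$ has a generalized torsion element, then $A*_CB$ has none.
\end{corollary}

\begin{proof}
For $1\ne g\in A$, let $S_A$ be the normal subsemigroup of $A$ generated by $g$, and extend $S_A\cap C$ to $B$.
Treat elements of $B$ in the same way, and apply Proposition~\ref{prop:CC}.
\end{proof}

\begin{lemma}\label{lem:rtf}
A subgroup $C$ is relatively torsion-free in $A$ in each of the following cases.
\begin{enumerate}
\item $A=C*E$, where $C$ and $E$ are torsion-free.
\item $A$ is bi-orderable, and $C$ is the centralizer of an element $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may change $a$ within $CaC$, so assume that its normal form begins and ends with letters from $E$.
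As the factors are torsion-free, every positive power of $a$ has the same property.
After the trivial $c_i$ are omitted, no cancellation occurs in $ac_1\cdots ac_k$.

(2) Since $w^a\ne w$, we can choose a bi-ordering with $w^a>w$.
The set $\{g\mid w^g>w\}$ is closed under products, contains $aC$, and does not contain $1$.
\end{proof}

A finitely generated group is \textit{parafree\/} if it is residually nilpotent and has the same lower central quotients as a free group.
Such a group is residually torsion-free nilpotent, hence bi-orderable.
We need the following special case of a theorem of Jaikin-Zapirain and Morales.

\begin{theorem}[{\cite[Theorem~1.1]{JM}}]\label{thm:JM}
Let $A$ be parafree, and let $c\in A$ be an element which is not a proper power.
If $n$ is a prime which does not divide the class of $c$ in $H_1(A;\mathbb Z)$, then $A*_{c=z^n}\langle z\rangle$ is parafree.
\end{theorem}

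\section{Quadrangulations and alternating links}\label{sec:quad}

A \textit{quadrangulation\/} is a cell decomposition of an oriented disk or sphere whose $1$--skeleton is a simple graph and whose faces are bounded by $4$--cycles.
A sphere is required to have more than three faces.
We color the vertices white and black so that adjacent vertices have different colors.
A quadrangulation is \textit{prime\/} if every $4$--cycle bounds a face.
In that case two vertices have at most two common neighbors, since otherwise three faces would form a sphere.
Consequently two distinct faces meet in at most a vertex or an edge.

Let $\Lambda$ be a connected simple graph, colored in this way, with at least one edge.
Let $\Theta_w$ be the graph with vertices $0,1$ and one edge from $0$ to $1$ for each white vertex of $\Lambda$.
We denote this edge by the same letter as the vertex.
Define $\Theta_b$ likewise from the black vertices, and put
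\[
Y(\Lambda)=\bigcup_{st\ \text{an edge of}\ \Lambda}s\times t\ \subset\ \Theta_w\times\Theta_b .
\]
This square complex has four vertices, each with link $\Lambda$.
It is non-positively curved, so its fundamental group is torsion-free.
Its edges are oriented and \textit{labeled\/} by vertices of $\Lambda$, and so they are colored too.
We take $(0,0)$ as the base point.
Two vertices $v,v'$ of the same color determine a based loop $vv'^{-1}$ of length two.

Let $D$ be a quadrangulation, and write $Y(D)$ for the complex of its $1$--skeleton.
Let $\sigma$ be a face with vertices $s,t,s',t'$ in counterclockwise order, where $s$ is white.
Then $Y(\partial\sigma)$ is a torus with basis
\[
\mu_\sigma=ss'^{-1},\qquad \lambda_\sigma=tt'^{-1}.
\]
Starting from $s'$ instead inverts both elements.
Choose coprime positive integers $p_\sigma,q_\sigma$, called the \textit{parameters\/} of $\sigma$, and attach a solid torus $V_\sigma$ along $Y(\partial\sigma)$ with meridian $\mu_\sigma^{p_\sigma}\lambda_\sigma^{-q_\sigma}$.
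For a generator $z_\sigma$ of $\pi_1(V_\sigma)$ we have
\begin{equation}\label{eq:core}
\mu_\sigma=z_\sigma^{q_\sigma},\qquad\lambda_\sigma=z_\sigma^{p_\sigma}.
\end{equation}
Put $X(D)=Y(D)\cup\bigcup_\sigma V_\sigma$ and $G(D)=\pi_1(X(D))$.

\subsection{Spheres}

The following combines known facts.
Non-left-orderability for double branched covers of alternating links is due to Boyer, Gordon and Watson \cite{BGW}; see also \cite{Gr}.
We include their argument in our notation.

\begin{proposition}\label{prop:sphere}
Let $Q$ be a prime quadrangulation of the sphere.
Then $X(Q)$ is the double branched cover of a non-split alternating link.
If all parameters are sufficiently large, then $X(Q)$ is hyperbolic and $G(Q)$ is not left-orderable.
\end{proposition}

\begin{proof}
Let $N$ be the complement in $X(Q)$ of the cores of the $V_\sigma$.
It is the union of $Y(Q)$ and the products $\partial V_\sigma\times[0,\infty)$.
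Cut $Y(Q)$ along the midlines of its squares, and extend the cuts through the products.
This divides $N$ into four copies $\Pi_{ij}$ $(i,j\in\{0,1\})$ of the ideal polyhedron $\Pi$ dual to $Q$.
The copy $\Pi_{ij}$ is glued by the identity to $\Pi_{1-i,j}$ along the white faces and to $\Pi_{i,1-j}$ along the black faces.
So $N$ is a $3$--manifold, and $X(Q)$ is a closed Dehn filling of it.

The quotient of $N$ by the involution $\Pi_{ij}\to\Pi_{1-i,1-j}$ is the double of $\Pi$.
This is $S^3$ with the vertices of $\Pi$ removed, and the branch set consists of the edges of $\Pi$.
The involution extends over each $V_\sigma$, with quotient a rational tangle \cite{Mo}.
The slopes $\mu_\sigma$ and $\lambda_\sigma$ correspond to the two smoothings of the vertex.
All our filling slopes have the same sign relative to the checkerboard coloring, so the resulting link has a connected alternating diagram.

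Every cycle in $Q$ which does not bound a face has length at least six.
By Rivin's characterization of ideal polyhedra \cite{Ri}, $\Pi$ can be realized in $\mathbb H^3$ with right dihedral angles.
Hence $N$ is hyperbolic of finite volume.
By Thurston's Dehn filling theorem \cite{Th}, for large parameters $X(Q)$ is hyperbolic and each $z_\sigma$ has infinite order.

Suppose that $<$ is a left-ordering of $G(Q)$.
Fix a white vertex $s_0$ and a black vertex $t_0$, and put $x_s=s_0s^{-1}$ and $y_t=t_0t^{-1}$.
For a face $\sigma$ as above, $x_s^{-1}x_{s'}=\mu_\sigma$ and $y_t^{-1}y_{t'}=\lambda_\sigma$.
By \eqref{eq:core}, $x_s\ne x_{s'}$, and $x_s<x_{s'}$ implies $y_t<y_{t'}$.
Choose $s'$ so that $x_{s'}$ is largest.
Then $y_t$ strictly increases at each step as $t$ runs cyclically through the neighbors of $s'$, which is impossible.
\end{proof}

\subsection{Disks with bi-orderable groups}

Let $v$ be a boundary vertex of degree at least three in a quadrangulated disk.
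A \textit{flip\/} at $v$ attaches a new face along the two boundary edges at $v$.
The fourth vertex of the new face takes the place of $v$ on the boundary.
Let $D_0$ be the $1\times4$ rectangle divided into four unit squares.
It has ten boundary vertices.

\begin{lemma}\label{lem:flip}
Let $D$ be obtained from $D_0$ by finitely many flips.
Then $D$ is prime.
Moreover, its parameters can be chosen, all larger than any given number, so that $G(D)$ is bi-orderable.
\end{lemma}

\begin{proof}
The disk $D_0$ is prime.
Suppose that we flip a prime disk at $v$.
If the two boundary neighbors of $v$ had a second common neighbor, then a single face would contain both boundary edges at $v$, and $v$ would have degree two.
Hence the only new $4$--cycle is the boundary of the new face.

Let $v_0,\dots,v_9$ be the boundary vertices in cyclic order, and put $c_i=v_{i-1}v_{i+1}^{-1}\in G(D)$.
We choose the parameters to be large distinct primes, one face at a time, so that the following hold.
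\begin{enumerate}
\item $G(D)$ is parafree.
\item For $i\ne j$, the classes $[c_i],[c_j]\in H_1(G(D);\mathbb Q)$ are linearly independent, unless $v_i,v_j$ are adjacent and both have degree two.
\item If $v_i$ has degree at least three, then $c_i$ is not a proper power.
\end{enumerate}

The group $G(D_0)$ is free on the four cores $z_1,\dots,z_4$.
At the corners, the $c_i$ are non-trivial powers of $z_1$ or $z_4$.
At the two ends of the $j$-th inner edge they are, up to the order of the factors, $z_j^{\pm p_j}z_{j+1}^{\pm p_{j+1}}$ and $z_j^{\pm q_j}z_{j+1}^{\pm q_{j+1}}$.
So (1)--(3) hold for $D_0$.

Let $D'$ be obtained from $D$ by a flip at $v_i$.
The new solid torus meets $X(D)$ in an annulus with core $c_i$. Thus
\[
G(D')=G(D)*_{c_i=z^n}\langle z\rangle,\qquad c'_{i-1}=c_{i-1}z^m,\qquad c'_{i+1}=z^{-m}c_{i+1},
\]
where $n$ and $|m|$ are the two new parameters, and $c'_j=c_j$ for the other $j$.
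If $n$ is a large prime, then $G(D')$ is parafree by Theorem~\ref{thm:JM}.

The rational homology is unchanged, and $[c'_{i\mp1}]=[c_{i\mp1}]\pm\frac mn[c_i]$.
The class $[c_i]$ is independent of each other $[c_j]$, and $[c_{i-1}]$ is independent of $[c_{i+1}]$.
Hence (2) persists for all but finitely many values of $m/n$, which we avoid.

The elements $c'_{i\pm1}$ are cyclically reduced of length two in the amalgam, so they are not proper powers.
If $j\ne i,i\pm1$, then by (2) the element $c_j$ is not conjugate into the edge group.
It therefore fixes just one vertex of the Bass--Serre tree, and any root of it lies in $G(D)$.
The new vertex has degree two. This proves (3) for $D'$.
\end{proof}

\section{Admissible subgraphs}\label{sec:adm}

Throughout this section all parameters are at least $20$.
An edge path is \textit{reduced\/} if it has no backtracking.

Let $D$ be a prime quadrangulation of a disk, and let $P$ be a connected subgraph which has at least one edge and contains no $4$--cycle.
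A \textit{return\/} of $P$ is a reduced edge path of positive length in $D$ which meets $P$ exactly at its ends.
We call $P$ \textit{admissible\/} in $D$ if
\begin{itemize}
\item there is no return of length one or two;
\item the ends of any return of length three are adjacent; and
\item every return of length four is closed.
\end{itemize}

The goal of this section is the following.

\begin{theorem}\label{thm:tame}
If $P$ is admissible in $D$, then $\pi_1(Y(P))\to G(D)$ is injective and its image is tame.
\end{theorem}

We will show that any finite set of relations among conjugates of $\pi_1(Y(P))$ already holds in a free product.
This is a local version of the Cohen--Lyndon property \cite{CL}; compare \cite{Ar,Su}.
The diagram argument below follows the methods of small cancellation theory in \cite{MW,Wi}.

\subsection{Collapsing the subgraph}

Let $\bar D$ be the graph obtained from the $1$--skeleton of $D$ by collapsing $P$ onto a single edge, preserving colors.

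\begin{lemma}\label{lem:collapse}
The graph $\bar D$ is simple, and the following hold.
\begin{enumerate}
\item The map $D\to\bar D$ is injective on the set of edges not in $P$, on the set of neighbors of any vertex not in $P$, and on the boundary of any face.
\item Opposite vertices of a face have exactly two common neighbors in $\bar D$.
\item The images of two distinct faces share at most one vertex of each color.
\end{enumerate}
\end{lemma}

\begin{proof}
Any edge joining two vertices of $P$ lies in $P$, and a vertex outside $P$ has at most one neighbor in $P$.
If two opposite vertices of a face were in $P$, then its whole boundary would be in $P$, which is excluded.
This proves simplicity and (1).

For (2), let $a,b$ be opposite vertices of a face $\sigma$, with $b\notin P$.
Suppose first that $a\notin P$.
A new common neighbor can arise only if both $a$ and $b$ have neighbors in $P$.
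Some other vertex $c$ of $\sigma$ lies outside $P$, and the return through $a,c,b$ is closed.
So $a$ and $b$ already have a common neighbor in $P$.

Suppose next that $a\in P$.
Let $L$ be the set of neighbors of $b$ which lie outside $P$ and have a neighbor in $P$.
The common neighbors of $a$ and $b$ in $\bar D$ are the elements of $L$, together with the neighbor $u'$ of $b$ in $P$ if there is one.
We may assume $L\ne\varnothing$.
Since returns of length four are closed, all elements of $L$ are adjacent to one vertex $u\in P$.
By the condition on returns of length three, $u'$ is adjacent to $u$ too.
As $b$ and $u$ have at most two common neighbors in $D$, (2) follows.

If two faces violated (3), they would have the same image by (2).
By (1) they would share three edges in $D$, which is impossible.
\end{proof}

Each torus $\partial V_\sigma$ embeds in $Y(\bar D)$, and we put $\bar X=Y(\bar D)\cup\bigcup_\sigma V_\sigma$.
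The natural map $X(D)\to\bar X$ sends $Y(P)$ onto one square and is a homeomorphism between the complements.
Hence $\bar G=\pi_1(\bar X)$ is the quotient of $G(D)$ by the normal closure of $\pi_1(Y(P))$.
Let $\tilde X$ be the universal cover of $\bar X$.
A component of the preimage of some $V_\sigma$ is called a \textit{tube}.
Distances in the boundary of a tube are measured in its $1$--skeleton.

\begin{lemma}\label{lem:diagram}
Every tube is simply connected.
Moreover, $\tilde X$ contains no closed edge path of either of the following types.
\begin{itemize}
\item[(a)] A cyclically reduced monochromatic path of positive length.
\item[(b)] A path $\beta_1\alpha_1\cdots\beta_m\alpha_m$ $(m\ge1)$, with indices modulo $m$, such that
\begin{itemize}
\item $\beta_i$ lies in $\partial U_i$, where $U_1,\dots,U_m$ are distinct tubes\textup{;}
\item for $2\le i\le m$, the ends of $\beta_i$ have distance at least $9$ in $\partial U_i$\textup{;}
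\item $\alpha_i$ is reduced and monochromatic, and has positive length if $m=1$\textup{;}
\item if $\alpha_i$ has positive length, then its first edge is not in $U_i$ and its last edge is not in $U_{i+1}$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
If a tube $U_1$ is not simply connected, then there is a path of a third type:
\begin{itemize}
\item[(c)] a closed edge path $\beta_1$ in $\partial U_1$ which is essential in $U_1$.
\end{itemize}
In this case put $m=1$ and let $\alpha_1$ have length zero.
One argument excludes all three types.
We apply it first to (c), so that for (a) and (b) the tubes are known to be simply connected.

\medskip

\textbf{Step 1.} \textit{A minimal diagram.}

For each $i$, introduce a new edge $\varepsilon_i$ with the same ends as $\beta_i$.
We regard it as a path in $U_i$ homotopic to $\beta_i$, and as belonging to no other tube.
Let $\gamma=\varepsilon_1\alpha_1\cdots\varepsilon_m\alpha_m$; in case (a), let $\gamma$ be the given path.
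Then $\gamma$ is cyclically reduced.

Consider van Kampen diagrams $\Delta$ with boundary path $\gamma$ in which each $\varepsilon_i$ occurs on exactly one edge, and each $2$--cell is either a square of $\tilde X$ or a \textit{hole}.
A hole is a $2$--cell assigned to a tube $U$, whose boundary path lies in $U$ and is null-homotopic there.
Such diagrams exist because $\tilde X$ is simply connected.
The edge $\varepsilon_i$ lies on a hole $H_i$ assigned to $U_i$.

Choose $\Delta$ to minimize lexicographically the numbers of holes, squares and edges.
In case (c), minimize also over all choices of $U_1$ and $\beta_1$.
As usual, no two squares of $\Delta$ form a cancelling pair.
We need four further properties.

\smallskip

(i) \textit{No edge has the same hole on both sides.}
Otherwise the edge and the hole surround a subdiagram $\Delta'$, possibly a point, whose boundary path lies in the tube $U$ of the hole.
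If this path is null-homotopic in $U$, we erase $\Delta'$ and the edge.
If not, we are in case (c), and $\Delta'$ with one hole added is a smaller diagram for another path of type (c).

\smallskip

(ii) \textit{A hole assigned to $U$ shares no edge with a square of $\partial U$ or with another hole assigned to $U$.}
Otherwise we delete the common edge.

\smallskip

(iii) \textit{A path between two holes whose inner vertices have degree two has length at most two.}
By (i) and (ii), the two tubes are distinct. Since they meet, they lie over distinct faces $\sigma,\sigma'$.
By Lemma~\ref{lem:collapse}(3), either $\partial V_\sigma\cap\partial V_{\sigma'}$ is one square, or all its edges have the same label.
A path of length three in this intersection is homotopic in it to a single edge, and this replacement would reduce $\Delta$.

\smallskip

(iv) \textit{A hole other than the $H_i$ has at least $40$ edges of each color.}
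If its boundary path were null-homotopic in $\partial V_\sigma$, we could replace the hole by squares.
So it represents a non-zero power of $\mu_\sigma^{p_\sigma}\lambda_\sigma^{-q_\sigma}$.

\smallskip

By (i), and because $\gamma$ is cyclically reduced, $\Delta$ has no vertex of degree one.

\medskip

\textbf{Step 2.} \textit{Curvature at vertices.}

Call an edge of $\Delta$ \textit{outer\/} if $\gamma$ traverses it.
Give each corner of a square the angle $\pi/2$.
Give a corner of a hole at a vertex $v$ the angle
\[
\begin{cases}
\pi & \text{if $\deg v=2$},\\
3\pi/4 & \text{if $\deg v>2$ and $v$ is an interior vertex},\\
0 & \text{if $\deg v>2$ and both edges of the corner are outer},\\
\pi/2 & \text{otherwise.}
\end{cases}
\]
If $\gamma$ passes $k(v)$ times through $v$, let $\kappa(v)$ be $(2-k(v))\pi$ minus the sum of the angles at $v$.
For a $2$--cell $F$ with angles $\theta_j$, let $\kappa(F)=2\pi-\sum_j(\pi-\theta_j)$.
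Euler's formula gives
\begin{equation}\label{eq:GB}
\sum_v\kappa(v)+\sum_F\kappa(F)=2\pi .
\end{equation}

We claim that $\kappa(v)\le0$ for all $v$.
This is clear if $k(v)\ge2$.
If $k(v)=1$ and $\deg v>2$, then there are at least two corners at $v$, each of angle $\pi/2$.
If $k(v)=1$ and $\deg v=2$, then the corner belongs to a hole, since a white edge and a black edge are never consecutive in $\gamma$. Its angle is $\pi$.

Let $v$ be an interior vertex.
If only squares meet at $v$, then they give a cyclically reduced closed path in the simple bipartite graph $\bar D$, so there are at least four of them.
If there are exactly two corners of holes, then either $\deg v=2$ or there is also a square, and the angle sum is at least $2\pi$ in both cases.
Three corners of holes already give $9\pi/4$.

Suppose that there is exactly one corner of a hole, lying over $\sigma$.
The squares at $v$ give a reduced path of positive length in $\bar D$ between vertices of $\sigma$.
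By (ii), its first edge is not in $\sigma$.
So its length is not one, and by Lemma~\ref{lem:collapse}(2) it is not two.
Thus there are at least three squares at $v$, and the claim is proved.
We have also seen that an interior vertex of degree two lies between two holes.

\medskip

\textbf{Step 3.} \textit{Curvature of holes.}

Let $H$ be a hole.
Some vertex of $H$ has degree greater than two.
Otherwise $\Delta=H$, and $\gamma$ lies in a tube and is null-homotopic there.
In case (a), $\gamma$ would represent a non-zero power of $\mu_\sigma$ or $\lambda_\sigma$, contrary to \eqref{eq:core}.
In case (b), $\gamma$ does not lie in one tube, and in case (c) it is essential.

Cut $\partial H$ at the vertices of degree greater than two.
We obtain \textit{outer arcs\/}, made of outer edges, and \textit{inner arcs}.
Inner arcs have length at most two, by (iii) and Step~2.
By the conditions on the $\alpha_j$ and the $U_j$, the edge $\varepsilon_i$ is by itself an outer arc of $H_i$.
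Any outer arc which is not an $\varepsilon_i$ is monochromatic.
Each cutting point contributes at least $\pi/4$ to $\sum_j(\pi-\theta_j)$, and each end of an outer arc accounts for $\pi/2$.

Suppose $\kappa(H)>0$. Then $H$ has at most one outer arc.
If it has none, then it has at most seven inner arcs, contrary to (iv).
So it has one outer arc, $\kappa(H)\le\pi$, and there are at most three further cutting points.
The rest of $\partial H$ consists of at most four inner arcs, of total length at most $8$.
By (iv), $H$ is one of the $H_i$, and by the distance condition $i=1$.

Squares have curvature zero.
Hence the left side of \eqref{eq:GB} is at most $\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}

Let $\hat X\to X(D)$ be the covering with deck group $\bar G$, and let $\hat Y$ be the preimage of $Y(P)$.
Each component of $\hat Y$ is a copy of $Y(P)$, and $\hat Y$ contains all vertices of the square complex.
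Tubes in $\hat X$ are defined as before.
The natural map $\hat X\to\tilde X$ identifies them with the tubes in $\tilde X$.
By Lemma~\ref{lem:diagram}, a tube over $\sigma$ is contractible, and its boundary is the cylinder $\mathbb R^2/(2p_\sigma,-2q_\sigma)\mathbb Z$ tiled by unit squares.

\begin{lemma}\label{lem:split}
Let $K\subset\hat X$ be the union of $\hat Y$, any set of edges, and finitely many squares and tubes.
Then $K$ is homotopy equivalent, relative to $\hat Y$, to a space obtained from $\hat Y$ by attaching edges.
\end{lemma}

\begin{proof}
The \textit{blocks\/} of $K$ are the given tubes, and those given squares which lie neither in $\hat Y$ nor in a given tube.
An edge not in $\hat Y$ is \textit{ordinary}; equivalently, its label is not in $P$.
Each square outside $\hat Y$ has a pair of opposite ordinary edges.
An ordinary edge is \textit{shared\/} if it lies in at least two blocks.

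\begin{claim}\label{cl:free}
If $K$ has a block, then one of the following holds.
\begin{enumerate}
\item Some square block has an ordinary edge which is not shared.
\item For some tube block $U$, the initial vertices of all shared edges of $U$ lie within distance $8$ of one vertex of $\partial U$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose not.
Then we can choose an infinite sequence $B_0,e_0,B_1,e_1,\dots$, where $e_j$ is an ordinary edge of two distinct blocks $B_j$ and $B_{j+1}$, as follows.
If $B_j$ is a square, then $e_j$ is opposite to $e_{j-1}$.
If $B_j$ is a tube, then the initial vertices of $e_{j-1}$ and $e_j$ have distance at least $9$ in $\partial B_j$.
Join these two initial vertices by a side of $B_j$ in the first case, and by an edge path in $\partial B_j$ in the second.

Along a run of consecutive squares, all the $e_j$ have the same label $v\notin P$.
The sides which we traverse are labeled by neighbors of $v$, so they form a monochromatic path.
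Consecutive sides have different labels, because consecutive squares are distinct.
If the run is preceded by a tube over $\sigma$, then $v\in\sigma$, and the label of the first side is not in $\sigma$, because the first square is not in that tube.
The same holds at the other end of the run.
By Lemma~\ref{lem:collapse}(1), these statements about labels remain true in $\bar D$.

If some tube occurs twice, take $j<k$ with $k-j$ minimal such that $B_j=B_k$ is a tube, and close up the intervening path inside $\partial B_j$.
Its image in $\tilde X$ has type (b), with $U_1$ the image of $B_j$.
Otherwise the sequence eventually consists of squares.
Some pair $(B_j,e_j)$ then recurs, and we obtain a path of type (a).
Both contradict Lemma~\ref{lem:diagram}.
\end{proof}

We use induction, first on the number of tube blocks and then on the number of square blocks.
If there is no block, there is nothing to prove.
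In case (1) of Claim~\ref{cl:free}, we collapse the square from its free edge.

Consider case (2).
The preimage of $\hat Y\cap\partial U$ in $\mathbb R^2$ is a product of two subsets of $\mathbb R$, each of which is either $\mathbb Z$ or a disjoint union of closed unit intervals.
Hence there is a rectangle $\Omega\subset\partial U$, with sides at most $22$, which contains every square of $\partial U$ having a shared edge, and contains every component of $\hat Y\cap\partial U$ that it meets.
It is embedded because $2p_\sigma\ge40$.

Let $K'$ be the union of $\hat Y$, $\Omega$, the blocks other than $U$, and the edges of $K$ not in $U$.
Then $K=K'\cup U$ and $K'\cap U=\Omega\cup(\hat Y\cap\partial U)$.
The tube $U$ and all components of $K'\cap U$ are contractible.
So $K$ is homotopy equivalent, relative to $K'$, to $K'$ with edges attached at vertices.
Since $K'$ has fewer tube blocks, the lemma follows.
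\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Put $C=\pi_1(Y(P))$.
Every compact subset of $\hat X$ lies in a connected $K$ as in Lemma~\ref{lem:split}.
For such a $K$,
\begin{equation}\label{eq:free}
\pi_1(K)=\bigl(\mathop{\ast}\nolimits_{j}C_j\bigr)*F,
\end{equation}
where $F$ is free and there is one copy $C_j$ of $C$ for each component of $\hat Y$.
Let $C_0$ correspond to the component containing the base point.
Since null-homotopies lift to $\hat X$, the map $C\to G(D)$ is injective.

Let $S$ be a normal subsemigroup of $C$.
Suppose that $c=s_1^{g_1}\cdots s_n^{g_n}$ lies in $C$, where $s_i\in S$ and $g_i\in G(D)$.
This relation lifts to $\hat X$, and so holds in some $\pi_1(K)$.
There $c\in C_0$, and $s_i^{g_i}$ is a conjugate of the copy of $s_i$ in some $C_j$.
Apply the homomorphism $\pi_1(K)\to C$ which is the identity on each $C_j$ and is trivial on $F$.
It expresses $c$ as a product of $C$--conjugates of the $s_i$, so $c\in S$.
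Thus $S$ extends to $G(D)$.

Collapsing each component of $\hat Y$ to a point turns $\hat X$ into the universal cover of the finite complex $X(D)/Y(P)$.
It turns each $K$ into a space homotopy equivalent to a graph.
Hence $X(D)/Y(P)$ is aspherical, and its fundamental group $\bar G$ is torsion-free.

Finally, suppose that $ac_1\cdots ac_k=1$ with $a\in G(D)$ and $c_i\in C$.
The image of $a$ in $\bar G$ has finite order, so it is trivial.
Therefore $a$ lifts to a loop in $\hat X$, and the relation holds in some $\pi_1(K)$ with $c_i\in C_0$.
By \eqref{eq:free} and Lemma~\ref{lem:rtf}(1), $a\in C$.
\end{proof}

\begin{corollary}\label{cor:glue}
Let a disk or sphere $D$ be obtained by gluing prime quadrangulated disks $D_1,D_2$ along a boundary arc or circle $P$ which is admissible in both.
Then $D$ is a prime quadrangulation.
If $G(D_1)$ and $G(D_2)$ have no generalized torsion element, then neither has $G(D)$.
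\end{corollary}

\begin{proof}
A cycle contained in neither $D_1$ nor $D_2$ contains a return on each side, so its length is at least six.
This proves the first assertion.
Since $X(D_1)\cap X(D_2)=Y(P)$, the group $G(D)$ is the amalgam of $G(D_1)$ and $G(D_2)$ over $\pi_1(Y(P))$.
Apply Theorem~\ref{thm:tame} and Corollary~\ref{cor:tame}.
\end{proof}

\section{Hyperbolic manifolds}\label{sec:hyp}

We now assemble a sphere from twenty copies of one disk.

\subsection{The basic disk}

Number the boundary vertices of $D_0$ cyclically by the \textit{positions\/} $0,\dots,9$, so that the vertex in position $0$ has degree three.
A vertex created by a flip inherits the position of the vertex which it replaces.
Put
\[
n_0=18,\qquad n_i=20-2i\quad(1\le i\le9).
\]
We perform $18$ rounds of flips.
In round $n$, we flip at all positions $i$ with $n_i\ge n$, in increasing order.
Each flip is permitted: a flip at $i\ge1$ immediately follows one at $i-1$, and there is a flip at $1$ between any two flips at $0$.
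Let $T$ be the resulting disk. It is prime by Lemma~\ref{lem:flip}.

Let $v(i,n)$ be the vertex in position $i$ after $n$ flips there.
The boundary vertices of $T$ are $b_i=v(i,n_i)$, and we put $b_{10}=b_0$.
Every edge, except the three inner edges of $D_0$, joins cyclically consecutive positions.
For $0\le i\le8$ and $1\le n\le n_i$, the neighbors of $v(i,n)$ in position $i+1$ are
\begin{equation}\label{eq:nbr}
v(i+1,\min\{n-1,n_{i+1}\})\quad\text{and}\quad v(i+1,\min\{n,n_{i+1}\}).
\end{equation}
The last round consists of flips at $0$ and $1$.
So the neighbors of $b_1$ are $b_0$ and $b_2$, and those of $b_0$ are $b_9$, $b_1$ and the interior vertex $x=v(1,17)$.
The only face at $b_1$ is $b_0b_1b_2x$.

\begin{lemma}\label{lem:T}
If $1\le k<l\le10$ and $l-k\le5$, then the arc $P=b_kb_{k+1}\cdots b_l$ is admissible in $T$.
\end{lemma}

\begin{proof}
Consider a return of length at most four from $b_i$ to $b_j$, where $k\le i\le j\le l$.
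If $j=i$, its length is four. If $j=i+1$, its length is three. Both are allowed, so assume $j\ge i+2$.
Then $1\le i\le8$, and $n_{i+1}=n_i-2$.

All boundary vertices of $T$ are created after the first round, so none is adjacent to a vertex of $D_0$.
Hence the return uses no inner edge of $D_0$, and each step changes the position by $\pm1$.
Since $j-i\le5$, the total change is exactly $j-i$.

By \eqref{eq:nbr}, the only neighbor of $b_i$ in position $i+1$ is $b_{i+1}\in P$.
So the first step goes to position $i-1$, and the successive positions must be $i,\,i-1,\,i,\,i+1,\,i+2$.
Use \eqref{eq:nbr} three more times.
The second vertex is $v(i-1,n)$ with $n\ge n_i$.
The third is not $b_i$, so it is $v(i,n_i-1)$.
The fourth is then $b_{i+1}$, which lies in $P$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take ten copies $T_1,\dots,T_{10}$ of $T$, with indices modulo $10$.
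In $T_i$, let $o=b_5$ if $i$ is odd and $o=b_6$ if $i$ is even.
The arc $b_{10}b_9\cdots o$ of $T_{i-1}$ and the arc $b_1b_2\cdots o$ of $T_i$ have the same length, which is four or five.
Identify them, call the resulting arc $P_i$, and let $u_i$ be its end other than $o$.
We obtain a disk $D_+$ with center $o$ and boundary $E=u_1u_2\cdots u_{10}$.
The sector $T_i$ is bounded by $P_i$, $P_{i+1}$ and the edge $u_iu_{i+1}$.
By Lemma~\ref{lem:T}, both $P_i$ and $P_{i+1}$ are admissible in $T_i$.

\begin{lemma}\label{lem:fan}
For $0\le j-i\le4$, the disk $D_{i,j}=T_i\cup\dots\cup T_j$ is prime, and each of $P_i$ and $P_{j+1}$ is admissible in it.
If $j-i=4$, then $P_i\cup P_{j+1}$ is also admissible in it.
\end{lemma}

\begin{proof}
We use induction on $j-i$.
For $j>i$, the disk $D_{i,j}$ is the union of $T_i$ and $D_{i+1,j}$ along $P_{i+1}$, so it is prime by Corollary~\ref{cor:glue}.

Let $\gamma$ be a return of $P_i$ of length at most four which is not contained in $T_i$.
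It suffices to show that $\gamma$ is closed.
It contains a return $\delta$ of $P_{i+1}$ in $D_{i+1,j}$, of length at least three.
If $\delta=\gamma$, then both ends lie in $P_i\cap P_{i+1}=\{o\}$.
Otherwise $\delta$ has length three, one of its ends is an end of $\gamma$ and hence is $o$, and its other end $a$ is adjacent to $o$.
The remaining edge of $\gamma$ joins $a$ to $P_i$.
Since $P_i$ is admissible in $T_i$, the only neighbor of $a$ on $P_i$ is $o$.
So $\gamma$ is closed.
The argument for $P_{j+1}$ is the same.

Let $j-i=4$.
A return of $P_i\cup P_{j+1}$ from $P_i-\{o\}$ to $P_{j+1}-\{o\}$ meets the four arcs $P_{i+1},\dots,P_j$ at distinct vertices, so its length is at least five.
Any other return is a return of $P_i$ or of $P_{j+1}$.
\end{proof}

In particular, $D_+=D_{1,5}\cup D_{6,10}$ is prime by Corollary~\ref{cor:glue}.

\begin{lemma}\label{lem:equator}
The cycle $E$ is admissible in $D_+$.
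\end{lemma}

\begin{proof}
Besides $u_{i\pm1}$, the vertex $u_i$ has two neighbors.
They are the next vertex $w_i$ on $P_i$ and the copy $x_{i-1}$ of $x$ in $T_{i-1}$.
These twenty vertices are distinct and lie off $E$, so there is no return of length one or two.

Neither $w_i$ nor $x_{i-1}$ is adjacent to $o$, because $P_i$ has length at least four and is admissible in $T_{i-1}$ and $T_i$.
Also $w_i$ has no other neighbor $v$ on $P_{i+1}$.
Otherwise $u_{i+1}u_iw_iv$ would be a return of $P_{i+1}$ in $T_i$, so $v=w_{i+1}$ and $u_{i+1}u_iw_iw_{i+1}$ would bound a face.
But the only face of $T_i$ at $u_i$ is $u_{i+1}u_iw_ix_i$.

Thus $w_i$, $x_{i-1}$ and all their neighbors lie in $N_i=(T_{i-1}\cup T_i)-P_{i+1}$.
If a return of length three or four joins $u_i$ to $u_j$, then $N_i$ meets $N_j$, and hence $j\in\{i-1,i,i+1\}$.
By parity, the ends are adjacent when the length is three and equal when it is four.
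\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the double of $D_+$ along $E$.
It is a prime quadrangulation of the sphere, by Lemma~\ref{lem:equator} and Corollary~\ref{cor:glue}.
Fix an orientation and a coloring of $Q$, and an integer $n\ge20$.
By Lemma~\ref{lem:flip}, we can choose all parameters larger than $n$ so that each of the twenty copies of $T$ has a bi-orderable group.
These groups have no generalized torsion element.

Now apply Corollary~\ref{cor:glue} repeatedly.
By Lemma~\ref{lem:fan}, adding one sector at a time, $G(D_{1,5})$ and $G(D_{6,10})$ have no generalized torsion element.
Gluing along $P_1\cup P_6$ gives the same for $G(D_+)$, and likewise for the other half of $Q$.
Gluing along $E$, we conclude that $G(Q)$ has no generalized torsion element.

By Proposition~\ref{prop:sphere}, $M=X(Q)$ is the double branched cover of a non-split alternating link, so it is an $L$--space \cite{OS}.
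For large $n$ it is hyperbolic, and $\pi_1(M)=G(Q)$ is not left-orderable.
As $n\to\infty$, the volumes of these Dehn fillings converge to the volume of the unfilled manifold and remain strictly smaller \cite{Th}.
Hence infinitely many of them are distinct.
\end{proof}

\section{Knot groups}\label{sec:knot}

In this section we prove Theorem~\ref{thm:knot}.
As in the closed example of Cai and Clay \cite{CC}, we apply Proposition~\ref{prop:CC} to a splitting along a torus.

Let $\Gamma$ be the figure-eight knot group, with meridian $\mu_0$ and preferred longitude $\lambda_0$.
Let $\mathcal H$ be the group of increasing homeomorphisms of $\mathbb R$ which commute with integer translations, and let $\tau\colon\mathcal H\to\mathbb R$ be the translation number.
Recall that $\tau$ is a homomorphism on abelian subgroups, and that $\tau(f)>0$ exactly when $f(y)>y$ for all $y$.
So $\{\tau>0\}$ and $\{\tau<0\}$ are normal subsemigroups of $\mathcal H$.
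The following is well known.

\begin{lemma}\label{lem:circle}
For each sign, there is a homomorphism $\rho\colon\Gamma\to\mathcal H$ with $\tau(\rho(\mu_0))=\pm\tau(\rho(\lambda_0))\ne0$.
\end{lemma}

\begin{proof}
Give the fiber, a once-punctured torus, a complete hyperbolic metric of finite area.
Then $\Gamma$ acts on the circle at infinity of its universal cover, by lifts of powers of the monodromy.
The action lifts to $\mathcal H$ because $H^2(\Gamma;\mathbb Z)=0$.
The translation number of $\lambda_0$ is $\pm1$, the Euler number of the fiber.
The element $\mu_0$ fixes the unique fixed point of the parabolic $\lambda_0$, so its translation number is an integer.
Multiplying by a homomorphism from $\Gamma$ to the integer translations, we can change this integer arbitrarily without affecting $\lambda_0$.
\end{proof}

Let $k\cup k'$ be the Whitehead link, and let $B$ be its group.
Let $C\subset B$ be the peripheral subgroup of $k'$, with meridian $m$ and preferred longitude $\ell$.
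We orient these so that filling along $r_+=m\ell$ gives a trefoil exterior, and filling along $r_-=m\ell^{-1}$ gives the figure-eight knot exterior.

Let $A$ be the knot group of $J$, with meridian $\mu$ and preferred longitude $\lambda$.
The knot $K$ is the double of $J$ whose pattern, in an unknotted solid torus, is a trefoil.
For suitable orientations, its group is therefore
\[
G=A*_CB,\qquad\mu=\ell,\quad\lambda=r_+ .
\]
Note that $r_-=\lambda\mu^{-2}$.

The groups $\Gamma$ and $A$ are bi-orderable, being groups of fibered knots whose Alexander polynomials have only positive real roots \cite{PR}.
The group $B$ is bi-orderable by \cite{KR}.

For a primitive element $r\in C\cong\mathbb Z^2$, the set $C-\{1\}$ is divided into the two rays $\{r^{j}\mid j>0\}$, $\{r^{j}\mid j<0\}$ and the two open half-planes bounded by $\langle r\rangle$.
We call these four sets the \textit{$r$--sets}.

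\begin{lemma}\label{lem:rsets}
Every $r_+$--set and every $r_-$--set extends to both $A$ and $B$.
\end{lemma}

\begin{proof}
The group $A$ is the amalgam of $n$ copies of $\Gamma$ over their meridians.
Abelianizing all but two copies gives a homomorphism $A\to A_2=\Gamma*_{\langle\mu\rangle}\Gamma$.
It sends $\lambda$ to the product $\lambda_1\lambda_2$ of the two longitudes.

\medskip

\textbf{Case 1.} \textit{Rays.}

It suffices to find a normal subgroup which meets $C$ exactly in $\langle r_\pm\rangle$.
Its intersections with the positive and negative cones of a bi-ordering then extend the two rays.

The quotient of $B$ by the normal closure of $r_\pm$ is a non-cyclic knot group.
In it $m\ne1$, because killing $m$ in $B$ gives $\mathbb Z$.
So $m$ has infinite order there, and this normal closure is as required.

For $A$ and $r_+$, take the commutator subgroup.
For $A$ and $r_-$, note that adding the relation $\lambda_1\lambda_2=\mu^2$ to $A_2$ gives an amalgam of two copies of $\Gamma$ over their peripheral subgroups.
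In this amalgam $\mu$ has infinite order, and we take the kernel of the map from $A$ onto it.

\medskip

\textbf{Case 2.} \textit{Half-planes.}

For $A$ and $r_+$, take the preimages of the positive and negative integers under abelianization.
For $B$ and $r_-$, take the preimages of the positive and negative cones of a bi-ordering under the filling map $B\to\Gamma$.

For $A$ and $r_-$, compose $A\to A_2$ with the map $A_2\to\Gamma$ which is the identity on both factors.
This sends $\mu$ to $\mu_0$ and $r_-$ to $\lambda_0^2\mu_0^{-2}$.
By Lemma~\ref{lem:circle}, we obtain a homomorphism $A\to\mathcal H$ under which $r_-$ has translation number zero and $\mu$ does not.
The preimages of $\{\tau>0\}$ and $\{\tau<0\}$ extend the two half-planes.

For $B$ and $r_+$, recall that the components of the Whitehead link are interchangeable and have linking number zero.
So a filling along $k$ gives a homomorphism $B\to\Gamma$ sending $m$ to $\mu_0^{\pm1}$ and $\ell$ to $\lambda_0^{\pm1}$.
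By Lemma~\ref{lem:circle}, we obtain a homomorphism $B\to\mathcal H$ under which $r_+=m\ell$ has translation number zero and $\ell$ does not.
We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
The centralizer of $\lambda$ in $B$ is $C$, since the Whitehead link is hyperbolic.
The same holds in $A=F\rtimes\langle\mu\rangle$, where $F$ is the free group of the fiber, since $\lambda$ is not a proper power in $F$.
By Lemma~\ref{lem:rtf}(2), $C$ is relatively torsion-free in $A$ and in $B$.

Let $1\ne g\in A$.
If $g$ is non-zero in $H_1(A)=\mathbb Z$, let $S_A$ consist of the elements whose homology classes have the same sign as that of $g$.
Otherwise let $S_A$ consist of the elements of $[A,A]$ having the same sign as $g$ in a fixed bi-ordering.
In both cases $S_A$ is a normal subsemigroup containing $g$, and $S_A\cap C$ is an $r_+$--set.
For $1\ne g\in B$, the same construction, with the bi-ordered quotient $\Gamma$ given by filling along $r_-$ in place of $\mathbb Z$, yields a normal subsemigroup containing $g$ which meets $C$ in an $r_-$--set.
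By Lemma~\ref{lem:rsets} and Proposition~\ref{prop:CC}, $G$ has no generalized torsion element.

Ito \cite{It} proved that if a non-trivial knot has a bi-orderable group and the degree of its Alexander polynomial is twice its genus, then this polynomial has a positive real root.
The knot $K$ has genus one, and $t^2-t+1$ has no real root.
Hence $G$ is not bi-orderable.
\end{proof}

\begin{remark}
The knots in Theorem~\ref{thm:knot} are satellites.
Our arguments do not decide Conjecture~\ref{conj:bo} for hyperbolic knots in $S^3$.
\end{remark}

\end{document}
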